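\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\mathcal E}
\newcommand{\Dee}{\mathcal D}
\newcommand{\Dloc}{\mathcal D_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Sch'nol's theorem]{A Short Proof of Sch'nol's Theorem for Strongly Local Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ come from a strongly local Dirichlet form with a measure as potential.
We show that, at an energy outside the spectrum, the $L^2$-norm of a solution
over a ball at least doubles whenever the radius grows by a fixed length.

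The proof consists of two substitutions in one identity, and Sch'nol's theorem
follows at once.
\end{abstract}
\maketitle

\section*{Introduction}

A solution of $Hu=\lambda u$ need not be square integrable in order to detect
spectrum. For Schr\"odinger operators on Euclidean space, subexponential growth
of $u$ already forces $\lambda\in\sigma(H)$. This is \emph{Sch'nol's theorem},
see \cite{Schnol,Simon,CFKS}. Kuchment \cite{Kuchment} carried it over to
quantum graphs. Boutet de Monvel, Lenz and Stollmann \cite[Theorem 4.4]{BLS}
established it for $H=H_0+\mu$, where $H_0$ belongs to a strongly local regular
Dirichlet form and $\mu$ is a measure with form small negative part. The purpose
of this note is to give a simpler proof of their result, for the same forms, the
same measures and the same growth condition.

The proof in \cite{BLS} has three stages. A Caccioppoli inequality, obtained by
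an absorption argument, bounds the energy of $u$ on a collar. Two lemmas on
subexponential functions select radii at which the collar carries a vanishing
fraction of the mass of $u$. Cutting off $u$ at these radii then gives a Weyl
sequence in the form sense. The later treatments of subexponential growth in
\cite{FLW,BD} keep this scheme.

Here the small parameter is the slope of the cut-off, rather than the mass in a
collar. For $\lambda\notin\sigma(H)$ and $L\ge1$ we show that
\[
\|u\chi_{B_r}\|\le \frac{C}{L}\,\|u\chi_{B_{r+3L}}\|
\qquad\text{for \emph{every} }r\ge0,
\]
where $B_r$ is the intrinsic ball and $C$ does not depend on $u$, $r$ or $L$.
One large value of $L$ turns this into a doubling inequality, Theorem
\ref{doubling}, and hence into exponential growth. There are no radii to select
and there is no Weyl sequence. A separate Caccioppoli inequality is not needed
either, because the energy bound that replaces it is the diagonal case of the
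one identity on which the proof rests. The whole argument is Lemma
\ref{identity} together with the two short proofs in Section \ref{main}. No
result of \cite{BLS} is used.

The individual tools are known. Identity \eqref{comm} occurs in the proof of
\cite[Proposition 4.1]{BLS}. Its diagonal case is the localization formula
familiar from \cite{Agmon} and \cite[Section 3.1]{CFKS}, and is also noted in
\cite{BD}. Testing against the resolvent is the idea behind the Weyl criterion
for forms \cite[Lemma 1.4.4]{Stollmann}. That a slowly varying function almost
commutes with $H$ underlies the method of Combes and Thomas \cite{CT}. Decay of
the resolvent has been used to bound solutions from below on manifolds of
bounded geometry \cite{Shubin} and on $\mathbb Z^d$ \cite{HKK}. What we add is
the way these tools are combined, and the doubling inequality that results.

Two hypotheses that are tacit in \cite{BLS} are made explicit below. The
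solution must be nontrivial, and, if balls fail to be compact, it must obey the
boundary condition of $H$. Both are used in the original proof, and the
statement is false without them; see Remark \ref{needed}.

\section{Framework and standard facts}

\subsection*{Dirichlet forms and energy measures}
Let $X$ be a locally compact separable metric space and $m$ a Radon measure of
full support. Let $\ee$ be a strongly local regular Dirichlet form with domain
$\Dee$ in the real or complex space $L^2(X,m)$, whose norm and inner product we
denote by $\|\cdot\|$ and $(\cdot\mid\cdot)$. Forms are linear in the first
argument, and a repeated argument is written only once. Put
$\|f\|_\ee^2=\ee(f)+\|f\|^2$. The space $\Dloc$ consists of the functions that
agree with an element of $\Dee$ on each relatively compact open set. We always
take quasi-continuous representatives.

We have $\ee(f,g)=\int d\Gamma(f,g)$, where $\Gamma$ is the energy measure. It
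extends to $\Dloc$ and has the following properties, see
\cite[Section 3.2]{FOT} and \cite{Sturm}.
\begin{itemize}
\item \emph{Locality:} $\Gamma(f,g)$ vanishes on open sets on which $f$ is
constant.
\item \emph{Cauchy--Schwarz:}
$\int|ab|\,d|\Gamma(f,g)|\le
(\int|a|^2d\Gamma(f))^{1/2}(\int|b|^2d\Gamma(g))^{1/2}$.
\item \emph{Contraction:} if $f\in\Dloc$ is real and $T:\RR\to\RR$ is
$s$-Lipschitz, then $T\circ f\in\Dloc$ and
$d\Gamma(T\circ f)\le s^2d\Gamma(f)$.
\item \emph{Leibniz rule:} for locally bounded $\varphi,f\in\Dloc$ and
$g\in\Dloc$,
\begin{equation}\label{leibniz}
d\Gamma(\varphi f,g)=\varphi\,d\Gamma(f,g)+f\,d\Gamma(\varphi,g).
\end{equation}
\end{itemize}

\subsection*{Balls and cut-offs}
The intrinsic metric is
\[
\rho(x,y)=\sup\{|f(x)-f(y)| : f\in\Dloc\cap C(X),\ d\Gamma(f)\le dm\}.
\]
As in \cite{BLS}, the following is in force throughout.

\begin{assumption}\label{top}
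The topology defined by $\rho$ is that of $X$.
\end{assumption}

Fix $x_0\in X$ and put $\omega=\rho(x_0,\cdot)$ and $B_r=\{\omega\le r\}$. By a
lemma of Sturm \cite{Sturm}, $\omega\in\Dloc\cap C(X)$ and
$d\Gamma(\omega)\le dm$. (If $\rho$ takes the value $\infty$, this is to be read
on the open and closed set $\{\omega<\infty\}$.)

A \emph{cut-off of slope $s$} is a continuous function $\varphi:X\to[0,1]$ in
$\Dloc$ that is supported in some $B_r$ and satisfies
$d\Gamma(\varphi)\le s^2dm$. By the contraction property,
\begin{equation}\label{cutoff}
\varphi_r=\min\{1,\,L^{-1}(r+L-\omega)_+\}\qquad(r\ge0,\ L>0)
\end{equation}
is a cut-off of slope $1/L$. It equals $1$ on $B_r$ and is supported in
$B_{r+L}$.

\subsection*{The perturbed form}
Let $\mu_+$ and $\mu_-$ be nonnegative Borel measures that vanish on sets of
capacity zero. We assume that, for some $0\le\kappa<1$ and $c_\kappa\ge0$,
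\[
\int|f|^2d\mu_-\le\kappa\,\ee(f)+c_\kappa\|f\|^2\qquad(f\in\Dee).
\]
Nothing more is asked of $\mu_+$. In the notation of \cite{BLS}, this means
$\mu_+\in\mathcal M_0$ and $\mu_-\in\mathcal M_1$. With $\mu=\mu_+-\mu_-$, the
form
\[
h(f,g)=\ee(f,g)+\int f\bar g\,d\mu,\qquad D(h)=\Dee\cap L^2(X,\mu_+),
\]
is closed and semibounded, see \cite{SV}. We give $D(h)$ the Hilbert norm
$(\|f\|_\ee^2+\int|f|^2d\mu_+)^{1/2}$. Let $H$ be the associated selfadjoint
operator in the $L^2$-closure of $D(h)$.

Fix $\lambda\in\RR$ and write $q(f,g)=h(f,g)-\lambda(f\mid g)$. The bound on
$\mu_-$ says that $(1-\kappa)\ee(f)\le q(f)+(\lambda+c_\kappa)\|f\|^2$. Hence,
for $f\in D(h)$,
\begin{equation}\label{garding}
\|f\|_\ee^2\le A\bigl(|q(f)|+\|f\|^2\bigr),\qquad
A:=\frac{1+|\lambda|+c_\kappa}{1-\kappa}\ge1.
\end{equation}

Two routine facts will be used. First, multiplication by a cut-off $\varphi$ is
a bounded operator on $\Dee$ and on $D(h)$, and \eqref{leibniz} holds for such
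$\varphi$ and all $f,g\in\Dee$. Second, the elements of compact support are
dense in $D(h)$; this matters only if balls are not compact. Both facts are
verified in the Appendix.

\subsection*{Solutions and the boundary condition}
A \emph{generalized eigenfunction} for $\lambda$ is a function
$u\in\Dloc\cap L^2_{\mathrm{loc}}(X,\mu_+)$ such that $q(u,v)=0$ for all
$v\in D(h)$ of compact support. Here $\ee(u,v)$ means $\int d\Gamma(u,v)$. We
put
\[
N(r)=\|u\chi_{B_r}\|
\]
and call $u$ \emph{nontrivial} if $N(r)>0$ for some $r$. For finite $\rho$ this
just means $u\ne0$. The boundary condition is
\begin{equation}\tag{B}\label{B}
\text{on each ball $B_r$, the function $u$ agrees with an element of $D(h)$.}
\end{equation}
\emph{If the balls are compact, \eqref{B} holds automatically.} Indeed,
$\varphi_ru$ then equals $\varphi_rf$ for some $f\in\Dee$, and it lies in
$L^2(X,\mu_+)$.

\begin{remark}\label{needed}
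Assumption \ref{top} does not make balls compact, and \eqref{B} cannot be
omitted. For the Dirichlet Laplacian on $X=(0,1)$, the metric $\rho$ is
Euclidean and $u=1$ is a square integrable generalized eigenfunction for
$\lambda=0$, yet $\inf\sigma(H)=\pi^2$. Nothing is lost relative to the proof in
\cite{BLS}. Its Weyl sequence has to lie in $D(h)$ and consists of functions
that are nonzero multiples of $u$ on larger and larger balls, which implies
\eqref{B}.
\end{remark}

\section{A commutator type identity}

The following lemma is the only place where the eigenvalue equation enters.

\begin{lemma}\label{identity}
Let $u$ be a generalized eigenfunction for $\lambda$ and $\varphi$ a cut-off of
slope $s$. Let $w\in D(h)$ agree with $u$ on a neighborhood of $\supp\varphi$.
Then $\varphi u\in D(h)$ and, for all $v\in D(h)$,
\begin{equation}\label{comm}
q(\varphi u,v)=\int w\,d\Gamma(\varphi,v)-\int\bar v\,d\Gamma(w,\varphi).
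\end{equation}
In particular,
\begin{align}
|q(\varphi u,v)|&\le s\,\|w\|_\ee\|v\|_\ee,\label{off}\\
q(\varphi u)&=\int|u|^2d\Gamma(\varphi).\label{diag}
\end{align}
\end{lemma}

\begin{proof}
We have $\varphi u=\varphi w\in D(h)$. By locality and the eigenvalue equation,
$q(w,\varphi v)=0$ whenever $\varphi v$ has compact support. By density, this
holds for all $v\in D(h)$. Thus
\[
q(\varphi u,v)=q(\varphi w,v)-q(w,\varphi v).
\]
In this difference the terms with $\mu$ and $\lambda$ cancel. After applying
\eqref{leibniz}, so do the two copies of $\int\varphi\,d\Gamma(w,v)$. What
remains is \eqref{comm}.

By Cauchy--Schwarz, the right side of \eqref{comm} has modulus at most
\[
s\|w\|\,\ee(v)^{1/2}+s\,\ee(w)^{1/2}\|v\|\le s\,\|w\|_\ee\|v\|_\ee .
\]
This is \eqref{off}. Finally, substituting $v=\varphi w$ in \eqref{comm} gives
\[
q(\varphi u)=\int|w|^2d\Gamma(\varphi)
+\int\varphi w\,d\Gamma(\varphi,w)-\int\varphi\bar w\,d\Gamma(w,\varphi).
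\]
The last two integrals are complex conjugates of each other. Taking real parts
yields \eqref{diag}, since $\Gamma(\varphi)$ is carried by $\supp\varphi$.
\end{proof}

\section{A doubling type result}\label{main}

We first treat energies outside the spectrum. Sch'nol's theorem will follow by
contraposition.

\begin{theorem}\label{doubling}
Let $\lambda\in\RR\setminus\sigma(H)$, $M=\|(H-\lambda)^{-1}\|$ and
$\ell=9A(1+M)$. Then every generalized eigenfunction for $\lambda$ that
satisfies \eqref{B} obeys
\[
N(r+\ell)\ge2N(r)\qquad\text{for all }r\ge0.
\]
\end{theorem}

\begin{proof}
Let $L\ge1$. With the cut-offs \eqref{cutoff}, put
\[
f=\varphi_ru,\qquad w=\varphi_{r+2L}\,u,\qquad v=(H-\lambda)^{-1}f.
\]
By \eqref{B}, the functions $f$ and $w$ lie in $D(h)$.

We have $\|w\|\le N(r+3L)$, and $0\le q(w)\le N(r+3L)^2$ by \eqref{diag}. We
also have $\|v\|\le M\|f\|$ and $|q(v)|=|(f\mid v)|\le M\|f\|^2$. So
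\eqref{garding} gives
\[
\|w\|_\ee\le\sqrt{2A}\,N(r+3L),\qquad \|v\|_\ee\le\sqrt A\,(1+M)\|f\|.
\]
Since $w=u$ on a neighborhood of $\supp\varphi_r$, we may apply \eqref{off}:
\[
\|f\|^2=q(f,v)\le\frac1L\,\|w\|_\ee\|v\|_\ee
\le\frac{\sqrt2\,A(1+M)}{L}\,N(r+3L)\,\|f\|.
\]
Now use $N(r)\le\|f\|$ and take $L=3A(1+M)$.
\end{proof}

\begin{theorem}[Sch'nol's theorem]\label{schnol}
Let $u$ be a nontrivial generalized eigenfunction for $\lambda$. If the balls
are not all compact, assume \eqref{B}. If $e^{-\alpha\omega}u\in L^2(X,m)$ for
every $\alpha>0$, then $\lambda\in\sigma(H)$.
\end{theorem}

\begin{proof}
Suppose $\lambda\notin\sigma(H)$ and choose $r$ with $N(r)>0$. By Theorem
\ref{doubling}, for all $n\in\mathbb N$,
\[
2^nN(r)\le N(r+n\ell)\le e^{\alpha(r+n\ell)}\|e^{-\alpha\omega}u\|.
\]
This is impossible for $\alpha\ell<\log2$ and large $n$.
\end{proof}

\begin{remark}
A single value of $\alpha$ already gives information. Let
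$d=\dist(\lambda,\sigma(H))$, so that $M=1/d$ if $d>0$. If $u$ is nontrivial,
satisfies \eqref{B} and has $e^{-\alpha\omega}u\in L^2(X,m)$ for one $\alpha>0$,
the last proof shows that $d/(1+d)\le 9A\alpha/\log2$.
\end{remark}

\begin{remark}
The ratio condition mentioned in the introduction of \cite{BLS} is covered as
well. Fix any $L>0$ and let $r\ge3L$. By locality, the right side of
\eqref{comm} for $\varphi=\varphi_r$ depends only on the values of $w$ near
$\{r\le\omega\le r+L\}$. In the proof of Theorem \ref{doubling} we may therefore
take $w=(\varphi_{r+2L}-\varphi_{r-2L})u$. For $\lambda\notin\sigma(H)$ this
gives
\[
N(r)^2\le C\bigl(N(r+3L)^2-N(r-3L)^2\bigr)
\]
with $C$ independent of $r$. Taking $6L=\delta$ and $r=r_n+3L$, we see that
$\lambda\in\sigma(H)$ whenever $N(r_n+\delta)/N(r_n)\to1$ for some $\delta>0$
and some sequence $(r_n)$.
\end{remark}

\section{Application: Graphs with compact balls}

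Let $X$ be a connected, locally finite metric graph, with Lebesgue measure $m$
on its edges. Let $\ee$ be the closure of the form $\int|f'|^2dm$, defined on
the compactly supported continuous functions that are $W^{1,2}$ on each edge.
Its operator is the Kirchhoff Laplacian. Here $d\Gamma(f)=|f'|^2dm$, so $\rho$
is the path metric and Assumption \ref{top} holds. Points have positive
capacity. Thus $\mu_+$ can be any nonnegative Borel measure, and point masses at
the vertices produce $\delta$-couplings.

\begin{coro}
Suppose that the balls of $X$ are compact, as is the case if the edge lengths
have a positive lower bound. Let $\lambda\in\RR\setminus\sigma(H)$ and let
$u\ne0$ be a generalized eigenfunction for $\lambda$. Then there is $c>0$ with
$N(r)\ge c\,2^{r/\ell}$ for all large $r$.
\end{coro}

\begin{proof}
Condition \eqref{B} is automatic. Iterate Theorem \ref{doubling} and use that
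$N$ is nondecreasing.
\end{proof}

Without compactness, \eqref{B} has to be assumed on graphs too. The interval of
Remark \ref{needed} becomes a locally finite metric graph once we insert
vertices accumulating at both ends.

\appendix
\section{Multiplication by cut-offs and compactly supported functions}

For completeness we prove the two routine facts quoted in Section 1. Neither
involves $u$ or the spectrum.

\begin{lemma}
Multiplication by a cut-off $\varphi$ is bounded on $\Dee$ and on $D(h)$, and
\eqref{leibniz} holds for all $f,g\in\Dee$.
\end{lemma}

\begin{proof}
Let $s$ be a slope of $\varphi$. For $f\in\Dee\cap C_c(X)$ we have
$\varphi f\in\Dee$, and the Leibniz rule and Cauchy--Schwarz give
$\ee(\varphi f)\le2\ee(f)+2s^2\|f\|^2$. As $\ee$ is regular and closed, both
statements extend to all $f\in\Dee$. By Cauchy--Schwarz, each of the three
measures in \eqref{leibniz} now has total variation at most
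$C\|f\|_\ee\|g\|_\ee$. So \eqref{leibniz} extends by density as well. The claim
for $D(h)$ follows because $|\varphi f|\le|f|$.
\end{proof}

\begin{lemma}
The elements of compact support are dense in $D(h)$.
\end{lemma}

\begin{proof}
By linearity it suffices to approximate $f\in D(h)$ with $f\ge0$. Choose
$f_n\in\Dee\cap C_c(X)$ with $\|f_n-f\|_\ee\to0$, and put
$g_n=\min\{f,|f_n|\}$. These functions have compact support and satisfy
$0\le g_n\le f$ and $\ee(g_n)\le\ee(f)+\ee(f_n)$. Hence $(g_n)$ is bounded in
$D(h)$. Since $\|g_n-f\|\le\|f_n-f\|\to0$, it converges weakly to $f$ in $D(h)$.
The weak closure of a subspace equals its norm closure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Mathematical Notes 29, Princeton University
Press, 1982.

\bibitem{BD} S.~Beckus and B.~Devyver, Generalized eigenfunctions and
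eigenvalues: a unifying framework for Shnol-type theorems, \emph{J. Anal. Math.}
146 (2022), 165--203.

\bibitem{BLS} A.~Boutet de Monvel, D.~Lenz and P.~Stollmann, Sch'nol's theorem
for strongly local forms, \emph{Israel J. Math.} 173 (2009), 189--211. Our
references are to the preprint of August 2007, arXiv:0708.1501.

\bibitem{CT} J.~M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973),
251--270.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon,
\emph{Schr\"odinger operators with application to quantum mechanics and global
geometry}, Springer, 1987.

\bibitem{FLW} R.~L.~Frank, D.~Lenz and D.~Wingert, Intrinsic metrics for
non-local symmetric Dirichlet forms and applications to spectral theory,
\emph{J. Funct. Anal.} 266 (2014), 4765--4808.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and
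symmetric Markov processes}, de Gruyter, 1994.

\bibitem{HKK} P.~D.~Hislop, W.~Kirsch and M.~Krishna, Eigenfunctions and quantum
transport with applications to trimmed Schr\"odinger operators,
arXiv:2401.07262.

\bibitem{Kuchment} P.~Kuchment, Quantum graphs II. Some spectral properties of
quantum and combinatorial graphs, \emph{J. Phys. A} 38 (2005), 4887--4900.

\bibitem{Schnol} \`E.~\`E.~Sch'nol, On the behavior of the eigenfunctions of
Schr\"odinger's equation (Russian), \emph{Mat. Sb.} 42 (1957), 273--286.

\bibitem{Shubin} M.~A.~Shubin, Spectral theory of elliptic operators on
non-compact manifolds, \emph{Ast\'erisque} 207 (1992), 35--108.

\bibitem{Simon} B.~Simon, Spectrum and continuum eigenfunctions of Schr\"odinger
operators, \emph{J. Funct. Anal.} 42 (1981), 347--355.

\bibitem{Stollmann} P.~Stollmann, \emph{Caught by disorder: bound states in
random media}, Birkh\"auser, 2001.

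\bibitem{SV} P.~Stollmann and J.~Voigt, Perturbation of Dirichlet forms by
measures, \emph{Potential Anal.} 5 (1996), 109--138.

\bibitem{Sturm} K.-T.~Sturm, Analysis on local Dirichlet spaces I. Recurrence,
conservativeness and $L^p$-Liouville properties, \emph{J. Reine Angew. Math.}
456 (1994), 173--196.

\end{thebibliography}
\end{document}
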